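\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\lf}{\mathcal{L}}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tr}{tr}

\title[Transversals and surface endomorphisms]{Transversals and the classification of partially hyperbolic surface endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hall and Hammerlindl proved that a partially hyperbolic endomorphism of the torus with no periodic centre annulus is dynamically coherent and leaf conjugate to its linearisation. We give a short proof, based on the order which curves transverse to the centre direction define on the universal cover. It uses neither branching foliations nor the classification of foliations of the torus, and it treats all linearisations at once.

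\medskip
\noindent\textbf{Keywords:} Partial hyperbolicity, Non-invertible dynamics, Dynamical coherence, Closed transversals.
\end{abstract}

\maketitle

\section{Introduction}

The centre direction of a partially hyperbolic surface endomorphism is in general only continuous, and the examples of \cite{HSW,HH21,HH22b} show that it need not be tangent to a foliation. Hall and Hammerlindl proved that it is tangent to one when the linearisation is hyperbolic \cite{HH21}, and later whenever the map has no periodic centre annulus \cite{HH22a}. In both cases the map is leaf conjugate to a linear one. The second result underlies the work of Andersson and Ranter on transitivity \cite{AR1} and on absolute partial hyperbolicity \cite{AR2}. In this paper, we give a simpler proof of it.

We first fix the definitions. A $C^1$ local diffeomorphism $f:\bbT^2\to\bbT^2$ is a \emph{partially hyperbolic endomorphism} if there is a continuous family $\Cone^u$ of closed cones such that $Df$ sends each nonzero vector of $\Cone^u$ into the interior of $\Cone^u$ and increases its length. We regard each cone as a closed interval of tangent lines. The vectors which have no forward iterate in $\Cone^u$, together with the zero vectors, form a continuous $Df$-invariant line field $E^c$, the \emph{centre direction}; see \cite[Section 2]{CP} and \cite[Section 1]{AR2}. Because of this line field, the torus is the only closed oriented surface to consider. The \emph{linearisation} of $f$ is the linear endomorphism $A$ homotopic to it.

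The map $f$ is \emph{dynamically coherent} if $E^c$ is tangent to an $f$-invariant foliation. Two such maps $f$ and $g$ are \emph{leaf conjugate} if some homeomorphism $h$ of $\bbT^2$ carries the centre foliation of $f$ to that of $g$ in such a way that
\[
h(f(\lf))=g(h(\lf))
\]
for each centre leaf $\lf$ of $f$. A \emph{periodic centre annulus} is an open annulus $X\subset\bbT^2$ which satisfies $f^k(X)=X$ for some $k\ge1$, is bounded by one or two disjoint $C^1$ circles tangent to $E^c$, and contains no smaller annulus with these properties. In \cite{HH22a} the annulus may be immersed. The one we construct is embedded, and our proof of its minimality covers both conventions.

The first theorem says that, without such annuli, the linearisation is partially hyperbolic.

\begin{theorem}\label{thm:linear}
Let $f$ be a partially hyperbolic endomorphism of $\bbT^2$ with no periodic centre annulus. Then its linearisation has real eigenvalues $\lambda$ and $\mu$ with $|\lambda|>\max\{1,|\mu|\}$.
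\end{theorem}

The centre foliation of $A$ then consists of the lines parallel to the $\mu$-eigenspace, and the main theorem can be stated.

\begin{theorem}\label{thm:main}
Let $f$ be a partially hyperbolic endomorphism of $\bbT^2$ with no periodic centre annulus. Then $f$ is dynamically coherent and leaf conjugate to its linearisation. Moreover, $E^c$ is uniquely integrable and the leaf conjugacy is homotopic to the identity.
\end{theorem}

Both theorems are due to Hall and Hammerlindl \cite{HH22a}. Andersson and Ranter observed that the last sentence of Theorem~\ref{thm:main} is implicit in that work \cite{AR1,AR2}. We do not revisit the other results of \cite{HH22a}, which describe maps that do have periodic centre annuli.

The only earlier proof we know is the original one. It starts from the branching foliations of Burago and Ivanov \cite{BI}, approximates them by true foliations, and applies the structure theory of foliations of $\bbT^2$. It excludes complex eigenvalues, homotheties and Jordan blocks one at a time, and it also needs an unstable foliation on the universal cover and a length versus volume estimate.

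We replace these tools by one relation on $\bbR^2$: we write $p\prec q$ if a path positively transverse to $E^c$ runs from $p$ to $q$. If this order fails to be Archimedean, then the points lying on closed transversals in a suitable direction form a union of annuli, one of which is a periodic centre annulus. If it is Archimedean, then a power of $A$ is a positive matrix in a suitable basis. Perron's theorem gives Theorem~\ref{thm:linear}, and also a function whose level sets are the centre leaves.

The ingredients have well-known sources. Ordering points by transversals, and finding leaves in the boundary of the set they reach, goes back to Novikov \cite{Nov}; compare the achronal boundaries of Lorentzian geometry \cite{Pen}. Describing long curves by a cone of homology classes of loops follows Schwartzman, Sullivan and Fried \cite{Sch,Sul,Fri}; see also \cite{Suhr}. Growing an unstable curve to exclude bigons and to bound the width of an annulus from below is an idea from \cite{HH22a}. As in \cite{HH21,HH22a}, the two coordinates of the leaf conjugacy come from the construction of Franks \cite{Fra} and the averaging of Fuller \cite{Ful}. We prove what we need of all these. Apart from the existence of $E^c$, we assume only textbook facts.

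The order is introduced in Section~\ref{sec:order}, and Section~\ref{sec:annuli} shows that it is Archimedean when there is no periodic centre annulus. We prove Theorem~\ref{thm:linear} in Section~\ref{sec:linear} and Theorem~\ref{thm:main} in Section~\ref{sec:conj}.

\section{Transversals}\label{sec:order}

In this section, we define the order and establish its basic properties. Let $f$ be any partially hyperbolic endomorphism of $\bbT^2$. Lift it to a diffeomorphism $F:\bbR^2\to\bbR^2$ and regard $A$ as a nonsingular integer matrix, so that $F(p+w)=F(p)+Aw$ for $w\in\bbZ^2$. Lengths are Euclidean from now on.

Choose a continuous unit vector field $X^c$ on $\bbR^2$ which spans the lift of $E^c$. An integer translation takes $X^c$ to $\pm X^c$, so the subgroup $G=2\bbZ^2$ preserves $X^c$. We call a nonconstant piecewise $C^1$ path $\sigma:[a,b]\to\bbR^2$
\begin{itemize}
\item a \emph{centre arc} if $\sigma'$ is a positive multiple of $X^c$,
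\item a \emph{transversal} if $\det(X^c,\sigma')>0$, and
\item a \emph{$\Cone^u$-curve} if it is a transversal tangent to $\Cone^u$.
\end{itemize}
At a corner, these conditions apply to both one-sided derivatives. Write $p\prec q$ if there is a transversal from $p$ to $q$. This relation is transitive. Since $F^2$ preserves the orientations of both $\bbR^2$ and $E^c$, centre arcs and transversals are preserved by $F^{\pm2}$ as well as by $G$.

\begin{lem}\label{lem:noloop}
No centre arc or transversal in $\bbR^2$ is closed.
\end{lem}

\begin{proof}
Such a loop makes an acute angle with a continuous nowhere zero vector field, namely $X^c$ or its rotation by a right angle. We can keep this property while we approximate the loop by a polygon in general position, pass to a simple subloop, and round its corners. By Hopf's Umlaufsatz, the tangent of the resulting simple $C^1$ loop has winding number $\pm1$. The vector field then has winding number $\pm1$ along the loop, which is impossible as it has no zeros.
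\end{proof}

The next lemma contains all that we use of partial hyperbolicity.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item The relation $\prec$ is open in $\bbR^2\times\bbR^2$.
\item There is $0<\delta<1/2$ such that if a $\Cone^u$-curve of length at least $1$ runs from $p$ to $q$, then $p'\prec q'$ whenever $|p'-p|<\delta$ and $|q'-q|<\delta$.
\item If $\sigma$ is a transversal, then $F^n\sigma$ is a $\Cone^u$-curve for all large even $n$, and its length tends to infinity.
\end{enumerate}
\end{lem}

\begin{proof}
Parametrise a transversal $\sigma$ by arc length, and move its endpoints by adding a small affine function of the parameter. As $\det(X^c,\sigma')$ has a positive minimum, the result is a transversal, which proves (1). For $\Cone^u$-curves this minimum has a uniform positive lower bound. Further, $X^c$ is uniformly continuous, and on an interval of length at least $1$ the affine function has derivative at most $2\delta$. This proves (2).

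By the definition of $E^c$, each tangent vector of $\sigma$ eventually enters the interior of $\Cone^u$ and remains there. By compactness, one iterate works for all of them. From then on they are expanded uniformly, which proves (3).
\end{proof}

Call an open set $U\subset\bbR^2$ a \emph{future set} if $p\in U$ and $p\prec q$ imply $q\in U$. Since $\prec$ is open, a future set has the stronger property that
\begin{equation}\label{eq:future}
p\in\overline U\ \text{ and }\ p\prec q\quad\Longrightarrow\quad q\in U.
\end{equation}
Future sets will supply all the centre curves we need.

\begin{lem}\label{lem:boundary}
The boundary of a future set $U$ is a properly embedded $C^1$ one-manifold tangent to $E^c$, possibly empty or disconnected.
\end{lem}

\begin{proof}
Let $p\in\partial U$, and rotate the plane so that $X^c(p)=(1,0)$. Take a small square centred at $p$, with sides parallel to the axes, on which $X^c$ is within an angle less than $\pi/4$ of $(1,0)$. Upward vertical segments in the square are transversals. So are the segments from $p$ to the top edge and those from the bottom edge to $p$. By \eqref{eq:future}, the top edge lies in $U$, the bottom edge misses $\overline U$, and no two points of $\partial U$ are related by $\prec$. Hence $\partial U$ meets each vertical of the square exactly once, and so is the graph of a function.

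A chord of this graph is not a transversal in either direction, so it is tangent to $E^c$ at some point. The function is therefore Lipschitz. Letting the chords shrink, we see that it is differentiable and that its derivative is the slope of $E^c$, which is continuous.
\end{proof}

Call $\gamma\in G$ \emph{positive} if $p\prec p+\gamma$ for some $p$. Take a transversal from $p$ to $p+\gamma$ and concatenate its translates by $\bbZ\gamma$. By Lemma~\ref{lem:noloop}, $\gamma\ne0$ and the result is a properly embedded line at bounded distance from $\bbR\gamma$. We call it a \emph{periodic transversal} with \emph{period} $\gamma$.

A properly embedded oriented line divides the plane into a left and a right side. Where a transversal meets a centre arc, the transversal crosses the centre arc from right to left, and the centre arc crosses the transversal from left to right. In particular, they meet at most once if either is part of a properly embedded line of the same kind.

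\begin{lem}\label{lem:barrier}
Let $\Gamma$ be a periodic transversal with period $\gamma$, and put $\ell(x)=\det(x,\gamma)$. There is $D>0$ such that
\begin{enumerate}
\item $|\ell(q-p)|\le D$ if $p$ and $q$ lie in a connected set which misses every $G$-translate of $\Gamma$, and
\item $\ell(q-p)\ge-D$ if a centre arc runs from $p$ to $q$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\ell$ is bounded on $\Gamma$, and the points where it is large and positive lie to the right of $\Gamma$. As $\ell(G)$ is a nontrivial subgroup of $\bbR$, there is $D$ such that whenever $\ell(q-p)<-D$, some $G$-translate of $\Gamma$ has $p$ on its right and $q$ on its left. Both claims follow.
\end{proof}

\section{Periodic centre annuli}\label{sec:annuli}

In this section, we prove that the order is Archimedean in the following sense. This is the only place where the hypothesis on annuli is used.

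\begin{prop}\label{prop:arch}
Suppose that $f$ has no periodic centre annulus. If $\gamma$ is positive and $x,y\in\bbR^2$, then $x\prec y+n\gamma$ for all sufficiently large $n$.
\end{prop}

Fix a positive vector $\gamma$ and, for now, make no assumption on annuli. For $x\in\bbR^2$, define the nonempty future set
\[
U_x=\{y: x\prec y+n\gamma\text{ for some }n\in\bbZ\},
\]
and let
\[
W=\{x: x\in U_x\},\qquad Z=\bbR^2\setminus W.
\]
The set $W$ is open, and it is the union of all periodic transversals with period in $\bbZ\gamma$. It is invariant under the whole of $\bbZ^2$, since an integer translation at worst reverses the direction of a transversal. By Lemma~\ref{lem:barrier}(1), each connected subset of $Z$ lies in a strip parallel to $\gamma$ whose width does not depend on the subset.

By a \emph{$\gamma$-line}, we mean a properly embedded $C^1$ line which is tangent to $E^c$ and invariant under translation by $\gamma$.

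\begin{lem}\label{lem:lines}
We have $\partial U_x\subset Z$ for every $x$, and $Z$ is the union of all $\gamma$-lines.
\end{lem}

\begin{proof}
If $y\in\overline{U_x}\cap W$, then $y\prec y+n\gamma$ for some $n$. By \eqref{eq:future}, $y+n\gamma\in U_x$, and so $y\in U_x$. This proves the first claim.

A transversal cannot join two points of a $\gamma$-line, so every $\gamma$-line lies in $Z$. Conversely, let $x\in Z$. Then $x\notin U_x$, while a transversal leaving $x$ enters $U_x$ at once, so $x\in\partial U_x$. By Lemma~\ref{lem:boundary}, $\partial U_x$ descends to a properly embedded one-manifold in the cylinder $\bbR^2/\bbZ\gamma$. The component through $x$ is bounded, because it comes from a connected subset of $Z$, and is therefore a circle. This circle is essential by Lemma~\ref{lem:noloop}, so it lifts to a $\gamma$-line through $x$.
\end{proof}

\begin{lem}\label{lem:invariant}
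If $Z$ is nonempty, then $F^2(Z)=Z$.
\end{lem}

\begin{proof}
Let $B=A^2$ and $\gamma'=(\tr B)\gamma-B\gamma\in G$. Then $B\gamma'=(\det B)\gamma$ by the Cayley--Hamilton theorem, and $\det B>0$. If $\Gamma$ is a periodic transversal with period $\gamma$, it follows that $F^2(\Gamma)$ and $F^{-2}(\Gamma)$ are periodic transversals with periods $B\gamma$ and $\gamma'$. Were $B\gamma$ not parallel to $\gamma$, these two periods would point to opposite sides of $\bbR\gamma$, and the two transversals would cross a $\gamma$-line in opposite directions. Hence $B\gamma=d\gamma$, where $d$ is a rational eigenvalue of $B$ and thus a nonzero integer.

Now $x\prec x+n\gamma$ if and only if $F^2(x)\prec F^2(x)+nd\gamma$. Since $y\prec y+n\gamma$ implies $y\prec y+n|d|\gamma$, we conclude that $x\in W$ if and only if $F^2(x)\in W$.
\end{proof}

\begin{lem}\label{lem:disjoint}
Distinct $\gamma$-lines are disjoint.
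\end{lem}

\begin{proof}
If two distinct $\gamma$-lines meet, then by periodicity two of their subarcs bound a disc. A periodic transversal in $W$ is unbounded and cannot meet the boundary of this disc, so the disc lies in $Z$. Take a transversal inside it. By Lemmas~\ref{lem:basic}(3) and~\ref{lem:invariant}, its iterates give arbitrarily long $\Cone^u$-curves in $Z$.

Each of these curves lies in a strip of fixed width, which modulo $\gamma$ is covered by a fixed number of sets of diameter less than $\delta$. By the pigeonhole principle, a long enough curve has a subarc of length at least $1$ running from a point $x$ to a point within $\delta$ of some $x+n\gamma$. Lemma~\ref{lem:basic}(2) gives $x\prec x+n\gamma$, contrary to $x\in Z$.
\end{proof}

\begin{lem}\label{lem:annulus}
If $Z$ is nonempty, then $f$ has a periodic centre annulus.
\end{lem}

\begin{proof}
Let $S$ be a component of $W$, so that $\partial S\subset Z$. Of any three $\gamma$-lines, one separates the other two. Thus $\partial S$ meets at most two $\gamma$-lines, and $S$ is a component of their complement. Every half-plane parallel to $\gamma$ meets $Z$, so $S$ must be the open strip between two $\gamma$-lines. Applying Lemma~\ref{lem:disjoint} to their integer translates, we see that these lines project to embedded circles in $\bbT^2$ which are equal or disjoint. As $S$ is equal to or disjoint from each of its integer translates, it projects to an embedded open annulus bounded by these circles. Any two annuli obtained in this way are equal or disjoint.

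We next find a periodic one. By Lemma~\ref{lem:invariant}, $F^2$ permutes the components of $W$. For all large even $n$, the component $F^n(S)$ contains a $\Cone^u$-curve of length $2$, say from $p$ to $q$. Every point $z$ within $\delta$ of its midpoint satisfies $p\prec z\prec q$. A transversal which leaves the strip $F^n(S)$ cannot return, as it would meet a $\gamma$-line twice. So $F^n(S)$ contains a ball of radius $\delta$. Only finitely many of our annuli can contain such a ball, and hence one of them, $X$, satisfies $f^k(X)=X$ for some $k\ge1$.

For minimality, suppose that $Y\subsetneq X$ is an open annulus bounded by one or two disjoint centre circles. Since $X$ is connected, one of these circles, $C$, meets $X$. They are essential by Lemma~\ref{lem:noloop}, and $Y$ is a component of their complement, so $C$ is homotopic to a loop in $Y\subset X$. The class of $C$ is therefore a primitive vector parallel to $\gamma$, and the lifts of $C$ are $\gamma$-lines. These lie in $Z$, so $C$ cannot meet $X$, a contradiction.
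\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arch}]
By Lemma~\ref{lem:annulus}, $Z$ is empty. By Lemma~\ref{lem:lines}, every $U_x$ then has empty boundary, and so equals $\bbR^2$. Choose $p$ with $p\prec p+\gamma$. There are integers $a$ and $b$ with $x\prec p+a\gamma$ and $p\prec y+b\gamma$. For every $n>a+b$,
\[
x\prec p+a\gamma\prec p+(n-b)\gamma\prec y+n\gamma. \qedhere
\]
\end{proof}

\section{The linearisation}\label{sec:linear}

In this section, we prove Theorem~\ref{thm:linear}. From here on, assume that $f$ has no periodic centre annulus. We begin by breaking a $\Cone^u$-curve into loops of bounded size.

\begin{lem}\label{lem:loops}
There are a finite set $Q$ of positive vectors and an integer $N\geq1$ such that if $J$ is a $\Cone^u$-curve from $p$ to $q$, then
\[
q-p=\eta_1+\dots+\eta_k+r
\]
with $\eta_i\in Q$, $|r|\le 2N$ and $k\ge\length(J)/N-1$.
\end{lem}

\begin{proof}
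Let $\Lambda\supset G$ be a lattice so fine that every point of the plane is within $\delta$ of it. Let $N$ be the index of $G$ in $\Lambda$, and let $Q$ be the set of positive vectors of norm at most $2N$. Move the points of $J$ at arc length $0,1,\dots,m=\lfloor\length(J)\rfloor$ by less than $\delta$ to points of $\Lambda$. By Lemma~\ref{lem:basic}(2), this gives a chain
\[
z_0\prec z_1\prec\dots\prec z_m
\]
in $\Lambda$ whose steps have size at most $2$.

If $m\ge N$, there are $0\le i<j\le N$ with $\eta=z_j-z_i\in G$, and then $\eta\in Q$. Delete $z_{i+1},\dots,z_j$ and translate the later points by $-\eta$. This leaves a chain of the same kind, shorter by between $1$ and $N$ steps, whose total displacement has been reduced by $\eta$. Repeat until fewer than $N$ steps remain.
\end{proof}

As there are arbitrarily long $\Cone^u$-curves, $Q$ is nonempty. Let $K$ be the closed convex cone it spans. The Archimedean property lets us enlarge this cone.

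\begin{lem}\label{lem:basis}
There is a basis $\gamma_1,\gamma_2$ of $\bbR^2$, consisting of positive vectors, in which every nonzero element of $K$ has positive coordinates.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:arch}, for $\eta\in Q$ and $w\in G$ we have
\begin{equation}\label{eq:open}
0\prec w+n\eta\quad\text{for all large }n.
\end{equation}
Take $w=0$ and one $n$ for all $\eta\in Q$. If a nonempty sum of elements of $Q$ were zero, we would obtain $0\prec0$, contrary to Lemma~\ref{lem:noloop}. Since $Q$ consists of integer vectors, its convex hull therefore misses the origin. So $K$ is a sector of angle less than $\pi$, possibly a single ray.

Let $\eta_1,\eta_2\in Q$ span the clockwise and anticlockwise edges of $K$. Let $w_1,w_2\in G$ be their rotations by a right angle, clockwise and anticlockwise respectively. For large $n$, the vectors $\gamma_i=w_i+n\eta_i$ are positive by \eqref{eq:open}. They span a sector of angle less than $\pi$ whose interior contains $K\setminus\{0\}$.
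\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For $i=1,2$, let $\sigma_i$ be a transversal from some point $p_i$ to $p_i+\gamma_i$. Fix an even $n$ so large that both $F^n\sigma_i$ are $\Cone^u$-curves. Concatenating translates of $F^n\sigma_i$ gives $\Cone^u$-curves with displacement $mA^n\gamma_i$ for every $m\ge1$. By Lemma~\ref{lem:loops}, these vectors all lie within $2N$ of $K$, and so $A^n\gamma_i\in K\setminus\{0\}$. Thus the matrix of $A^n$ in the basis $\gamma_1,\gamma_2$ has positive entries.

By Perron's theorem, such a matrix has a positive eigenvalue which exceeds the modulus of the other, and whose left and right eigenvectors have positive entries. Hence the eigenvalues of $A$ satisfy $|\lambda|>|\mu|$, and in particular are real. As $A$ and $A^n$ have the same eigenvectors, there are a vector $v$ with positive coordinates and a linear map $\pi^u:\bbR^2\to\bbR$ such that
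\[
Av=\lambda v,\qquad \pi^u\circ A=\lambda\pi^u,\qquad \pi^u(v)=1,\qquad \pi^u(\gamma_1),\pi^u(\gamma_2)>0.
\]
Since $\pi^u$ is positive on the finite set $Q$, Lemma~\ref{lem:loops} gives $c,C>0$ such that
\begin{equation}\label{eq:progress}
\pi^u(q-p)\ge c\,\length(J)-C
\end{equation}
for every $\Cone^u$-curve $J$ from $p$ to $q$. Taking $J=F^n\sigma_1$ and letting $n\to\infty$ through even values, we find that $\lambda^n\pi^u(\gamma_1)\to\infty$. Therefore $|\lambda|>1$.
\end{proof}

\section{The centre foliation and the leaf conjugacy}\label{sec:conj}

In this section, we prove Theorem~\ref{thm:main}, keeping the notation of the preceding proof. The map $\varphi=F-A$ is $\bbZ^2$-periodic, and
\[
F^n(p)=A^np+\sum_{j=0}^{n-1}A^{n-1-j}\varphi(F^j(p)).
\]
Since $|\lambda|>1$ and $\lambda^{-k}A^kx\to\pi^u(x)v$ for every $x$, dominated convergence gives
\begin{equation}\label{eq:H}
\lambda^{-n}F^n(p)\to H(p)v,\quad\text{where}\quad
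H=\pi^u+\sum_{j\ge0}\lambda^{-j-1}\,\pi^u\circ\varphi\circ F^j.
\end{equation}
The function $H-\pi^u$ is continuous and $\bbZ^2$-periodic, hence bounded, and $H\circ F=\lambda H$.

\begin{lem}\label{lem:monotone}
The function $H$ is strictly increasing along transversals and constant along centre arcs.
\end{lem}

\begin{proof}
Let $n\to\infty$ through even values. If $p\prec q$, then Lemma~\ref{lem:basic}(3) and \eqref{eq:progress} show that
\[
\lambda^n\bigl(H(q)-H(p)\bigr)=H(F^n(q))-H(F^n(p))\to+\infty,
\]
so $H(q)>H(p)$.

If a centre arc runs from $p$ to $q$, then by Lemma~\ref{lem:barrier}(2), $\det(F^n(q)-F^n(p),\gamma_i)$ is bounded below for $i=1,2$. Dividing by $\lambda^n$ and using \eqref{eq:H}, we obtain
\[
\bigl(H(q)-H(p)\bigr)\det(v,\gamma_i)\ge0.
\]
As $v$ has positive coordinates, $\det(v,\gamma_1)$ and $\det(v,\gamma_2)$ have opposite signs. Hence $H(q)=H(p)$.
\end{proof}

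Let $\Gamma$ be a periodic transversal with period $\gamma_1$, let $\ell(x)=\det(x,\gamma_1)$, and let $D$ be given by Lemma~\ref{lem:barrier}. Since $\pi^u(\gamma_1)\neq0$, the functions $\pi^u$ and $\ell$ are linear coordinates on $\bbR^2$.

\begin{prop}\label{prop:levels}
Each level set of $H$ is a single properly embedded $C^1$ line tangent to $E^c$. When it is oriented by $X^c$, the function $\ell$ runs from $-\infty$ to $+\infty$ along it.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:monotone}, $\{H>t\}$ is a future set with boundary $H^{-1}(t)$. This boundary is nonempty because $H-\pi^u$ is bounded. By Lemmas~\ref{lem:boundary} and~\ref{lem:noloop}, its components are properly embedded lines tangent to $E^c$. As $\pi^u$ is bounded on each component, $|\ell|$ tends to infinity at both ends. By Lemma~\ref{lem:barrier}(2), $\ell$ tends to $+\infty$ at the forward end and to $-\infty$ at the backward end. So every component crosses $\Gamma$. But $H$ is injective on $\Gamma$, so there is only one component.
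\end{proof}

It remains to find a coordinate along these lines.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:monotone} and Proposition~\ref{prop:levels}, every centre arc is part of a level line of $H$. Hence $E^c$ is uniquely integrable. A bounded continuous vector field with unique integral curves generates a continuous flow, by the Arzel\`a--Ascoli theorem; let $\phi_s$ be the flow of $X^c$. An integer translation changes $H$ by a constant, so by Lemma~\ref{lem:monotone} it cannot reverse transversals. It therefore preserves $X^c$ and commutes with the flow.

For each $p$, Proposition~\ref{prop:levels} gives a time $s>0$ with $\ell(\phi_s(p))-\ell(p)>D$, and the same time works for nearby points. By compactness of $\bbT^2$, finitely many such times suffice for all $p$. If $T$ is the largest of them, then Lemma~\ref{lem:barrier}(2) shows that $\ell(\phi_T(p))>\ell(p)$ for every $p$. Define
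\[
V(p)=\frac1T\int_0^T\ell(\phi_s(p))\,ds.
\]
Then $V-\ell$ is continuous and $\bbZ^2$-periodic, and
\[
\frac{d}{ds}V(\phi_s(p))=\frac{\ell(\phi_{s+T}(p))-\ell(\phi_s(p))}{T}>0.
\]
Thus $V$ maps each level line of $H$ bijectively onto $\bbR$.

Define $h:\bbR^2\to\bbR^2$ by $\pi^u\circ h=H$ and $\ell\circ h=V$. This is a continuous bijection, and $h-\mathrm{id}$ is $\bbZ^2$-periodic. It descends to a continuous bijection of $\bbT^2$, hence a homeomorphism, which is homotopic to the identity. It sends $\lf_t=H^{-1}(t)$ onto the line $(\pi^u)^{-1}(t)$, and these lines are the lifted centre leaves of $A$. The curves $\lf_t$ therefore descend to a foliation of $\bbT^2$ tangent to $E^c$. Finally, $F(\lf_t)=\lf_{\lambda t}$, so this foliation is invariant and
\[
h(F(\lf_t))=(\pi^u)^{-1}(\lambda t)=A(h(\lf_t)).
\]
Hence $h$ descends to a leaf conjugacy from $f$ to $A$.
\end{proof}

\end{document}
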